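# A Short Proof of the Optimal Structure of Robust Tomlinson-Harashima Transceivers for Multi-Hop MIMO Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract**—Xing, Xia, Gao and Wu showed that the robust design of a multi-hop amplify-and-forward (AF) multiple-input multiple-output (MIMO) link with Tomlinson-Harashima precoding (THP) reduces to a scalar power allocation. This paper gives a short, self-contained proof of their theorem. One trace inequality bounds every weighted mean-square error (MSE) of an arbitrary design. When each stream is weighted by the reciprocal of its own MSE, the arithmetic-geometric mean (AM-GM) inequality turns this into a bound on the objective function. An explicit transceiver attains the bound. The proof covers any number of hops, both classes of objective functions, unequal antenna numbers and rank-deficient channels.

## I. Introduction

Transceiver design for MIMO systems usually begins by showing that an optimal design diagonalizes the channel, so that only powers remain to be chosen. For linear point-to-point links, this was done for a large class of objectives in [2]. Multiplicative majorization extends the approach to THP and decision feedback [3], [4]. Linear multi-hop relaying is treated in [5] with exact channel knowledge and in [6] with estimation errors.

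Xing, Xia, Gao and Wu [1] handled THP, multiple hops and estimation errors together. Their proof eliminates the variables one at a time: the equalizer, the feedback matrix, a set of auxiliary unitary matrices, and finally the forwarding matrices. It uses Weyl's theorem, a multiplicative eigenvalue inequality for matrix products, and three lemmas on multiplicative Schur-convexity. It also imports a full-power argument, a reformulation of the power constraint, and a diagonalization lemma from earlier papers. The later matrix-monotonic framework [7]–[9] covers many more problems. It too optimizes the auxiliary unitary matrices first, and then studies a multi-objective matrix problem.

In this paper, no variable is eliminated. We bound an arbitrary feasible design from below and then exhibit a design that meets the bound. The main step, Property 2, obtains all the required products of MSEs from one weighted MSE and the AM-GM inequality. It replaces the Cholesky analysis, Weyl's theorem and the three lemmas of [1]. A single identity for the noise covariance replaces the full-power argument and the reformulated constraint. Only elementary matrix theory is assumed, and the three auxiliary lemmas are proved in the appendices.

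Several ingredients are borrowed. The whitened hop matrices and the effective channels are those of [1]. AM-GM was applied to the sum MSE of a decision feedback receiver in [10], and reciprocal MSE weights are familiar from the weighted MMSE method [11]. The three lemmas are known in substance and are credited where they are stated. The contribution is the way they are combined.

The following notation is used. The $n$th largest singular value of $\mathbf Z$ is $s_n(\mathbf Z)$, and it is zero when $n$ exceeds the rank. The Frobenius norm is $\|\mathbf Z\|$, the conjugate transpose is $\mathbf Z^{\rm H}$, and $\preceq$ is the positive semidefinite order. The all-one vector is $\mathbf 1$. A unit lower triangular matrix is a lower triangular matrix with ones on its diagonal.

## II. Signal Model and Problem Formulation

### A. Signal Model

We use the model of [1]. There are $N$ streams and $K$ hops, and hop $k$ has $N_{T,k}\ge N$ transmit and $N_{R,k}\ge N$ receive antennas. The THP unit outputs a vector $\mathbf b$ with $\mathbb E\{\mathbf b\mathbf b^{\rm H}\}=\sigma_b^2\mathbf I_N$. The destination must estimate $\mathbf C\mathbf b$, where $\mathbf C$ is unit lower triangular and $\mathbf C-\mathbf I$ is the feedback matrix. The received signals are

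$$
\mathbf x_0=\mathbf b,\qquad \mathbf x_k=(\bar{\mathbf H}_k+\Delta\mathbf H_k)\mathbf P_k\mathbf x_{k-1}+\mathbf n_k,\quad k=1,\dots,K .
$$

The estimate $\bar{\mathbf H}_k$ is known. The error is $\Delta\mathbf H_k=\boldsymbol\Sigma_k^{1/2}\mathbf H_{W,k}\boldsymbol\Psi_k^{1/2}$, where $\boldsymbol\Sigma_k,\boldsymbol\Psi_k\succeq\mathbf 0$ and $\mathbf H_{W,k}$ has independent zero-mean, unit-variance Gaussian entries. The noise $\mathbf n_k$ has mean zero and covariance $\sigma_k^2\mathbf I$, with $\sigma_k>0$. The data, noises and channel errors are mutually independent.

Let $\mathbf R_k=\mathbb E\{\mathbf x_k\mathbf x_k^{\rm H}\}$, and let $\mathbf S_k=\mathbf P_k\mathbf R_{k-1}\mathbf P_k^{\rm H}$ be the transmit covariance of hop $k$. Independence gives

$$
\mathbf R_k=\bar{\mathbf H}_k\mathbf S_k\bar{\mathbf H}_k^{\rm H}+\mathbf K_k,\qquad
\mathbf K_k={\rm Tr}(\mathbf S_k\boldsymbol\Psi_k)\boldsymbol\Sigma_k+\sigma_k^2\mathbf I, \tag{1}
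$$

$$
\mathbb E\{\mathbf x_k\mathbf b^{\rm H}\}=\bar{\mathbf H}_k\mathbf P_k\,\mathbb E\{\mathbf x_{k-1}\mathbf b^{\rm H}\}. \tag{2}
$$

In particular, every $\mathbf R_k$ is positive definite.

### B. Problem Formulation

With equalizer $\mathbf G$, the MSE of stream $n$ is $e_n=\mathbb E|[\mathbf G\mathbf x_K-\mathbf C\mathbf b]_n|^2$. Given power budgets $P_k>0$, the design problem is

$$
\min_{\mathbf G,\mathbf C,\{\mathbf P_k\}} f(e_1,\dots,e_N)\qquad{\rm s.t.}\quad {\rm Tr}(\mathbf S_k)\le P_k,\quad k=1,\dots,K. \tag{3}
$$

The function $f$ is nondecreasing in each argument, and is M-Schur-convex or M-Schur-concave in the following sense.

**Definition 1:** For positive vectors, $\mathbf v\prec_\times\mathbf u$ means that, for each $m$, the product of the $m$ smallest entries of $\mathbf v$ is at least the product of the $m$ smallest entries of $\mathbf u$, with equality for $m=N$. The function $f$ is *M-Schur-convex* if $\mathbf v\prec_\times\mathbf u$ implies $f(\mathbf v)\le f(\mathbf u)$. It is *M-Schur-concave* if $\mathbf v\prec_\times\mathbf u$ and $u_1\le\dots\le u_N$ imply $f(\mathbf v)\ge f(\mathbf u)$.

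***Remark 1:*** Taking complementary products shows that $\prec_\times$ is the order used in [1]. Restricting $\mathbf u$ to be ordered only weakens the concavity hypothesis. It admits the nonsymmetric example $f(\mathbf v)=\prod_n v_n^{w_n}$ of [1], where $w_1\ge\dots\ge w_N\ge w_{N+1}=0$, because $\log f(\mathbf v)=\sum_m(w_m-w_{m+1})\log(v_1\cdots v_m)$.

For $\boldsymbol\gamma\in[0,1)^N$, define

$$
g(\boldsymbol\gamma)=
\begin{cases}
f\big(\sigma_b^2\,[\prod_n(1-\gamma_n)]^{1/N}\,\mathbf 1\big), & f\text{ M-Schur-convex},\\[2pt]
f\big(\sigma_b^2(\mathbf 1-\boldsymbol\gamma)\big), & f\text{ M-Schur-concave}.
\end{cases}
$$

The function $g$ is nonincreasing in each argument.

### C. Optimal Structure

Put $\alpha_k={\rm Tr}(\boldsymbol\Sigma_k)/N_{R,k}$, $\beta_k={\rm Tr}(\boldsymbol\Psi_k)/N_{T,k}$, and

$$
\boldsymbol\Omega_k=\alpha_kP_k\boldsymbol\Psi_k+\sigma_k^2\mathbf I,\qquad
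\boldsymbol\Gamma_k=\frac{\beta_kP_k\boldsymbol\Sigma_k+\sigma_k^2\mathbf I}{\alpha_k\beta_kP_k+\sigma_k^2},\qquad
\boldsymbol{\mathcal H}_k=\boldsymbol\Gamma_k^{-1/2}\bar{\mathbf H}_k\boldsymbol\Omega_k^{-1/2}.
$$

Let $h_{k,n}=s_n(\boldsymbol{\mathcal H}_k)$. Let $\mathbf U_k$ and $\mathbf V_k$ hold the first $N$ left and right singular vectors, so that $\boldsymbol{\mathcal H}_k\mathbf V_k=\mathbf U_k\,{\rm diag}(h_{k,1},\dots,h_{k,N})$.

A *power allocation* $\mathbf p$ consists of numbers $p_{k,n}\ge0$ with $\sum_{n=1}^Np_{k,n}=P_k$ for each $k$. It determines

$$
\gamma_n(\mathbf p)=\prod_{k=1}^K\frac{h_{k,n}^2p_{k,n}}{1+h_{k,n}^2p_{k,n}},\qquad n=1,\dots,N,
$$

and the $N\times N$ diagonal matrices

$$
\boldsymbol\Lambda_k={\rm diag}(\sqrt{p_{k,n}}),\qquad \mathbf A_k={\rm diag}(h_{k,n}\sqrt{p_{k,n}}),\qquad \mathbf T={\rm diag}\big(\sqrt{\gamma_n(\mathbf p)}\big).
$$

With $\xi_k=P_k/\|\boldsymbol\Omega_k^{-1/2}\mathbf V_k\boldsymbol\Lambda_k\|^2$, define the transmit and receive filters

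$$
\mathbf F_k=\sqrt{\xi_k}\,\boldsymbol\Omega_k^{-1/2}\mathbf V_k\boldsymbol\Lambda_k,\qquad
\mathbf W_k=\xi_k^{-1/2}(\mathbf I+\mathbf A_k^2)^{-1/2}\mathbf U_k^{\rm H}\boldsymbol\Gamma_k^{-1/2}. \tag{4}
$$

**Theorem 1** ([1])**:** Suppose that in each hop $\boldsymbol\Psi_k\propto\mathbf I$ or $\boldsymbol\Sigma_k\propto\mathbf I$.

(a) For every feasible design there is a power allocation $\mathbf p$ with $f(\mathbf e)\ge g(\boldsymbol\gamma(\mathbf p))$.

(b) For every power allocation $\mathbf p$ there are a unitary $\mathbf Q$ and a unit lower triangular $\mathbf C$ such that the design

$$
\mathbf W_0=\mathbf Q/\sigma_b,\qquad \mathbf P_k=\mathbf F_k\mathbf W_{k-1},\qquad \mathbf G=\sigma_b\,\mathbf C\mathbf Q^{\rm H}\mathbf T\,\mathbf W_K \tag{5}
$$

uses full power in every hop and has $f(\mathbf e)=g(\boldsymbol\gamma(\mathbf p))$. In the M-Schur-convex case, all its MSEs are equal. In the M-Schur-concave case, $\mathbf Q=\mathbf C=\mathbf I$, so the transceiver is linear.

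Consequently, (3) has the same infimum as the scalar problem

$$
\min_{\mathbf p}\ g(\boldsymbol\gamma(\mathbf p)). \tag{6}
$$

One problem has a minimizer exactly when the other does, and (5) turns any minimizer of (6) into a global minimizer of (3). If $f$ is continuous, minimizers exist by compactness.

Part (a) is proved in Sections III and IV, and part (b) in Section V.

## III. Lower Bound on the Objective Function

Throughout this section, an arbitrary feasible design is fixed. No assumption on $\boldsymbol\Psi_k$ or $\boldsymbol\Sigma_k$ is needed yet.

### A. Prerequisite

The following is von Neumann's trace inequality in the form with several factors, which goes back to Fan [12].

**Lemma 1:** If the product $\mathbf Z_1\cdots\mathbf Z_r$ is square, then

$$
|{\rm Tr}(\mathbf Z_1\cdots\mathbf Z_r)|\le\sum_n\prod_{j=1}^r s_n(\mathbf Z_j).
$$

***Proof:*** See Appendix A. ∎

### B. Weighted Sums and Products of MSEs

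The vectors $\mathbf z_k=\mathbf R_k^{-1/2}\mathbf x_k$ satisfy $\mathbb E\{\mathbf z_k\mathbf z_k^{\rm H}\}=\mathbf I$. By (2),

$$
\mathbb E\{\mathbf z_K\mathbf z_0^{\rm H}\}=\mathbf M\triangleq\mathbf M_K\cdots\mathbf M_1,\qquad
\mathbf M_k=\mathbf R_k^{-1/2}\bar{\mathbf H}_k\mathbf P_k\mathbf R_{k-1}^{1/2}.
$$

With $\mathbf E_k=\mathbf K_k^{-1/2}\bar{\mathbf H}_k\mathbf P_k\mathbf R_{k-1}^{1/2}$, equation (1) gives $\mathbf M_k^{\rm H}\mathbf M_k=\mathbf E_k^{\rm H}(\mathbf I+\mathbf E_k\mathbf E_k^{\rm H})^{-1}\mathbf E_k$. Hence

$$
s_n(\mathbf M_k)^2=\frac{s_n(\mathbf E_k)^2}{1+s_n(\mathbf E_k)^2}<1. \tag{7}
$$

For $n=1,\dots,N$, define

$$
\theta_n=\prod_{k=1}^Ks_n(\mathbf M_k)^2,\qquad d_n=\sigma_b^2(1-\theta_n).
$$

Then $0<d_1\le\dots\le d_N$.

**Property 1:** For all matrices $\mathbf X$ and $\mathbf Y$ of compatible sizes,

$$
\mathbb E\|\mathbf Y\mathbf x_K-\mathbf X\mathbf b\|^2\ge\sum_{n=1}^N s_n(\mathbf X)^2\,d_n .
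$$

***Proof:*** Put $\mathbf Z=\mathbf Y\mathbf R_K^{1/2}/\sigma_b$. Completing the square, the left side equals

$$
\sigma_b^2\,\mathbb E\|\mathbf Z\mathbf z_K-\mathbf X\mathbf z_0\|^2
=\sigma_b^2\big(\|\mathbf Z-\mathbf X\mathbf M^{\rm H}\|^2+\|\mathbf X\|^2-\|\mathbf X\mathbf M^{\rm H}\|^2\big).
$$

Drop the first term. The second is $\sum_ns_n(\mathbf X)^2$. By Lemma 1, the third satisfies

$$
\|\mathbf X\mathbf M^{\rm H}\|^2={\rm Tr}(\mathbf X\mathbf M_1^{\rm H}\cdots\mathbf M_K^{\rm H}\mathbf M_K\cdots\mathbf M_1\mathbf X^{\rm H})\le\sum_{n=1}^Ns_n(\mathbf X)^2\theta_n. \qquad ∎
$$

Taking $\mathbf X$ and $\mathbf Y$ to be the $n$th rows of $\mathbf C$ and $\mathbf G$ shows that $e_n>0$.

**Property 2:** For every set $\mathcal I$ of $m$ streams,

$$
\prod_{n\in\mathcal I}e_n\ge d_1\cdots d_m .
$$

***Proof:*** Form $\mathbf X$ and $\mathbf Y$ from the rows of $\mathbf C$ and $\mathbf G$ indexed by $\mathcal I$, dividing row $n$ by $\sqrt{e_n}$. Each row then contributes exactly one to $\mathbb E\|\mathbf Y\mathbf x_K-\mathbf X\mathbf b\|^2$. Property 1 and AM-GM give

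$$
1\ge\frac1m\sum_{n=1}^ms_n(\mathbf X)^2d_n\ge\big[\det(\mathbf X\mathbf X^{\rm H})\,d_1\cdots d_m\big]^{1/m}.
$$

The columns of $\mathbf X$ indexed by $\mathcal I$ form a triangular matrix $\mathbf X_{\mathcal I}$ with diagonal entries $e_n^{-1/2}$. Since $\mathbf X\mathbf X^{\rm H}\succeq\mathbf X_{\mathcal I}\mathbf X_{\mathcal I}^{\rm H}$, we have $\det(\mathbf X\mathbf X^{\rm H})\ge\prod_{n\in\mathcal I}e_n^{-1}$. ∎

### C. The Two Classes of Objective Functions

**M-Schur-convex:** Let $\bar e$ and $\bar d$ be the geometric means of $\mathbf e$ and $\mathbf d$. Then $\bar e\mathbf 1\prec_\times\mathbf e$, and Property 2 with $m=N$ gives $\bar e\ge\bar d$. Therefore $f(\mathbf e)\ge f(\bar e\mathbf 1)\ge f(\bar d\mathbf 1)$.

**M-Schur-concave:** Raise the last entry of $\mathbf d$ until the product of all entries equals $\prod_ne_n$, and call the result $\boldsymbol\tau$. (This device appears in [1, App. D].) The entries of $\boldsymbol\tau$ are nondecreasing, and Property 2 gives $\mathbf e\prec_\times\boldsymbol\tau$. Therefore $f(\mathbf e)\ge f(\boldsymbol\tau)\ge f(\mathbf d)$.

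**Summary:** In both cases,

$$
f(\mathbf e)\ge g(\boldsymbol\theta). \tag{8}
$$

## IV. Reduction to Scalar Variables

The hypothesis on the error correlations enters only through the identity

$$
\mathbf K_k=\frac{{\rm Tr}(\mathbf S_k\boldsymbol\Omega_k)}{P_k}\,\boldsymbol\Gamma_k+\sigma_k^2\Big(1-\frac{{\rm Tr}(\mathbf S_k)}{P_k}\Big)\mathbf I. \tag{9}
$$

If $\boldsymbol\Sigma_k=\alpha_k\mathbf I$, then $\boldsymbol\Gamma_k=\mathbf I$ and both sides equal $(\alpha_k{\rm Tr}(\mathbf S_k\boldsymbol\Psi_k)+\sigma_k^2)\mathbf I$. If $\boldsymbol\Psi_k=\beta_k\mathbf I$, then $\boldsymbol\Omega_k=(\alpha_k\beta_kP_k+\sigma_k^2)\mathbf I$ and both sides equal $\beta_k{\rm Tr}(\mathbf S_k)\boldsymbol\Sigma_k+\sigma_k^2\mathbf I$.

The next lemma is essentially [2, Lemma 12]. Here it follows from Lemma 1.

**Lemma 2:** If $\|\mathbf F\|^2\le P$, there are $p_1,\dots,p_N\ge0$ with sum $P$ such that $s_n(\boldsymbol{\mathcal H}\mathbf F)^2\le s_n(\boldsymbol{\mathcal H})^2p_n$ for $n=1,\dots,N$.

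***Proof:*** See Appendix B. ∎

Consider hop $k$ of the design fixed in Section III. We claim that there are powers $p_{k,n}\ge0$ with sum $P_k$ such that

$$
s_n(\mathbf E_k)^2\le h_{k,n}^2p_{k,n},\qquad n=1,\dots,N. \tag{10}
$$

If $\mathbf S_k=\mathbf 0$, then $\mathbf E_k=\mathbf 0$ and any powers will do. Otherwise, put

$$
\eta={\rm Tr}(\mathbf S_k\boldsymbol\Omega_k)/P_k>0,\qquad \tilde{\mathbf F}=\eta^{-1/2}\boldsymbol\Omega_k^{1/2}\mathbf P_k\mathbf R_{k-1}^{1/2},
$$

so that $\|\tilde{\mathbf F}\|^2=P_k$. Feasibility and (9) give $\mathbf K_k\succeq\eta\boldsymbol\Gamma_k$, and hence $\mathbf E_k^{\rm H}\mathbf E_k\preceq\tilde{\mathbf F}^{\rm H}\boldsymbol{\mathcal H}_k^{\rm H}\boldsymbol{\mathcal H}_k\tilde{\mathbf F}$. Eigenvalues are monotone under $\preceq$, so Lemma 2 gives (10).

By (7) and (10), $\theta_n\le\gamma_n(\mathbf p)$ for all $n$. Since $g$ is nonincreasing, (8) yields $f(\mathbf e)\ge g(\boldsymbol\gamma(\mathbf p))$. This proves Theorem 1(a). ∎

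## V. Attainment of the Lower Bound

### A. Forwarding Matrices and Equalizer

Fix a power allocation $\mathbf p$, a unitary $\mathbf Q$ and a unit lower triangular $\mathbf C$, and use the design (5). Put

$$
\mathbf u_k=\mathbf W_k\mathbf x_k,\qquad \mathbf T_k=\mathbf A_k(\mathbf I+\mathbf A_k^2)^{-1/2},
$$

so that $\mathbf T=\mathbf T_K\cdots\mathbf T_1$. We show by induction that

$$
\mathbb E\{\mathbf u_k\mathbf u_k^{\rm H}\}=\mathbf I,\qquad \mathbb E\{\mathbf u_k\mathbf u_0^{\rm H}\}=\mathbf T_k\cdots\mathbf T_1. \tag{11}
$$

This is clear for $k=0$, where the empty product is $\mathbf I$. If it holds for $k-1$, then $\mathbf S_k=\mathbf F_k\mathbf F_k^{\rm H}$. By (4), ${\rm Tr}(\mathbf S_k)=P_k$ and ${\rm Tr}(\mathbf S_k\boldsymbol\Omega_k)=\xi_kP_k$. Thus the hop uses full power, and (9) gives $\mathbf K_k=\xi_k\boldsymbol\Gamma_k$. Consequently,

$$
\bar{\mathbf H}_k\mathbf F_k=\sqrt{\xi_k}\,\boldsymbol\Gamma_k^{1/2}\mathbf U_k\mathbf A_k,\qquad
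\mathbf R_k=\xi_k\boldsymbol\Gamma_k^{1/2}(\mathbf I+\mathbf U_k\mathbf A_k^2\mathbf U_k^{\rm H})\boldsymbol\Gamma_k^{1/2}. \tag{12}
$$

It follows that $\mathbf W_k\mathbf R_k\mathbf W_k^{\rm H}=\mathbf I$ and $\mathbf W_k\bar{\mathbf H}_k\mathbf F_k=\mathbf T_k$. Together with (2), this proves (11) for $k$.

By (11), the vector $\mathbf T\mathbf u_K-\mathbf u_0$ has second moment $\mathbf I-\mathbf T^2$. Since

$$
\mathbf G\mathbf x_K-\mathbf C\mathbf b=\sigma_b\mathbf C\mathbf Q^{\rm H}(\mathbf T\mathbf u_K-\mathbf u_0),
$$

the MSE matrix is

$$
\mathbf C\mathbf Q^{\rm H}\mathbf D\mathbf Q\mathbf C^{\rm H},\qquad \mathbf D=\sigma_b^2(\mathbf I-\mathbf T^2). \tag{13}
$$

### B. Choice of Q and C

The following is the equal-diagonal, or geometric mean, decomposition [14], [15].

**Lemma 3:** Let $\mathbf D$ be an $N\times N$ positive definite matrix, and let $\delta=(\det\mathbf D)^{1/N}$. There are a unitary $\mathbf Q$ and a unit lower triangular $\mathbf C$ with $\mathbf C\mathbf Q^{\rm H}\mathbf D\mathbf Q\mathbf C^{\rm H}=\delta\mathbf I$.

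***Proof:*** See Appendix C. ∎

**M-Schur-convex:** Take $\mathbf Q$ and $\mathbf C$ from Lemma 3. By (13), every $e_n$ equals $\sigma_b^2[\prod_i(1-\gamma_i(\mathbf p))]^{1/N}$.

**M-Schur-concave:** Take $\mathbf Q=\mathbf C=\mathbf I$. By (13), $e_n=\sigma_b^2(1-\gamma_n(\mathbf p))$.

In both cases $f(\mathbf e)=g(\boldsymbol\gamma(\mathbf p))$. This proves Theorem 1(b). ∎

### C. Summary and Relation to the Original Statement

The proof is now complete. The remarks below match it to the formulas of [1].

***Remark 2 (forwarding matrices):*** Problem (6) is the scalar problem of [1, Sec. V-B], with $f_{k,n}^2=p_{k,n}$. At full power, (9) shows that $\boldsymbol\Gamma_k$ is the normalized noise covariance $\mathbf K_{\mathbf F_k}/\eta_{f_k}$ of [1]. Substituting $\sigma_k^2\boldsymbol\Omega_k^{-1}=\mathbf I-\alpha_kP_k\boldsymbol\Omega_k^{-1/2}\boldsymbol\Psi_k\boldsymbol\Omega_k^{-1/2}$ into the definition of $\xi_k$ gives the expression found there:

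$$
\xi_k=\frac{\sigma_k^2}{1-\alpha_k{\rm Tr}(\mathbf V_k^{\rm H}\boldsymbol\Omega_k^{-1/2}\boldsymbol\Psi_k\boldsymbol\Omega_k^{-1/2}\mathbf V_k\boldsymbol\Lambda_k^2)} .
$$

Moreover, $\mathbf P_k\mathbf R_{k-1}^{1/2}$ is $\mathbf F_k$ times the matrix $\mathbf W_{k-1}\mathbf R_{k-1}^{1/2}$, whose rows are orthonormal. This is the optimal structure of [1, Sec. V-A]. The arbitrary unitary factor in that formula reflects the fact that [1] defines its variable only up to a unitary matrix on the right. As in [1, App. F], the assertion is that an optimum can be chosen with this structure. Uniqueness cannot hold in general, since a constant $f$ is admissible.

***Remark 3 (equalizer and feedback):*** By (12), $\mathbf R_K\mathbf W_K^{\rm H}\mathbf T_K=\bar{\mathbf H}_K\mathbf F_K$. Hence $\mathbb E\{\mathbf x_K(\mathbf T\mathbf u_K-\mathbf u_0)^{\rm H}\}=\mathbf 0$, so $\mathbf G$ is the linear minimum MSE equalizer. Since (13) is diagonal for both choices above, $\mathbf C={\rm diag}(L_{11},\dots,L_{NN})\mathbf L^{-1}$, where $\mathbf L$ is the Cholesky factor of $\mathbf Q^{\rm H}\mathbf D\mathbf Q$. These are the solutions of [1, Sec. III].

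***Remark 4 (general correlations):*** The intermediate reduction of [1, Sec. IV] allows arbitrary $\boldsymbol\Psi_k$ and $\boldsymbol\Sigma_k$. It states that $g(\boldsymbol\theta)$ is the optimum when each $\mathbf P_k\mathbf R_{k-1}^{1/2}$ is fixed up to a unitary factor on the right. The lower bound is (8).

For equality, note that these unitary factors change neither the $\mathbf R_k$ nor $\boldsymbol\theta$. Choose them so that the right singular vectors of $\mathbf M_k$ are the left singular vectors of $\mathbf M_{k-1}$, and those of $\mathbf M_1$ are the columns of $\mathbf Q^{\rm H}$. Let $\mathbf u_0=\mathbf Q\mathbf z_0$, and let $\mathbf u_K$ hold the first $N$ coordinates of $\mathbf z_K$ in the left singular basis of $\mathbf M_K$. Both vectors are white, and $\mathbb E\{\mathbf u_K\mathbf u_0^{\rm H}\}={\rm diag}(\sqrt{\theta_n})$. Equation (13) and Section V-B then apply with $\mathbf T={\rm diag}(\sqrt{\theta_n})$.

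## VI. Conclusions

The optimal structure of robust THP transceivers for multi-hop AF MIMO relaying has been derived from one trace inequality, the AM-GM inequality and an explicit construction. The lower bound applies directly to every feasible design, so the variables need not be optimized in succession. The remaining scalar problem is unchanged, and the iterative water-filling of [1] can be applied to it as before.

## Appendix A: Proof of Lemma 1

The argument is the layer decomposition that we recall from Grigorieff's proof for two factors [13]. By the singular value decomposition,

$$
\mathbf Z_j=\sum_m c_{j,m}\mathbf J_{j,m},\qquad c_{j,m}=s_m(\mathbf Z_j)-s_{m+1}(\mathbf Z_j)\ge0,
$$

where $\mathbf J_{j,m}$ is obtained from $\mathbf Z_j$ by replacing its first $m$ singular values with one and the others with zero.

A product $\mathbf J_{1,m_1}\cdots\mathbf J_{r,m_r}$ has spectral norm at most one and rank at most $\min_jm_j$. Its trace therefore has modulus at most $\min_jm_j$, which is the number of $n\ge1$ satisfying $n\le m_j$ for all $j$. Expanding the product gives

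$$
|{\rm Tr}(\mathbf Z_1\cdots\mathbf Z_r)|\le\sum_{m_1,\dots,m_r}\big(\min_jm_j\big)\prod_jc_{j,m_j}
=\sum_n\prod_j\sum_{m\ge n}c_{j,m}=\sum_n\prod_js_n(\mathbf Z_j). \qquad ∎
$$

## Appendix B: Proof of Lemma 2

Write $h_n=s_n(\boldsymbol{\mathcal H})$ and $\rho_n=s_n(\boldsymbol{\mathcal H}\mathbf F)^2$. For $\epsilon>0$, let $\mathbf J=(\boldsymbol{\mathcal H}\boldsymbol{\mathcal H}^{\rm H}+\epsilon\mathbf I)^{-1}$. The singular values of $\mathbf I-\epsilon\mathbf J$, in decreasing order, are $h_n^2/(h_n^2+\epsilon)$. Applying Lemma 1 to $(\boldsymbol{\mathcal H}\mathbf F)^{\rm H}(\mathbf I-\epsilon\mathbf J)(\boldsymbol{\mathcal H}\mathbf F)$ gives

$$
\sum_n\rho_n-\epsilon\,{\rm Tr}(\mathbf F^{\rm H}\boldsymbol{\mathcal H}^{\rm H}\mathbf J\boldsymbol{\mathcal H}\mathbf F)\le\sum_n\frac{\rho_nh_n^2}{h_n^2+\epsilon}.
$$

Rearranging and using $\boldsymbol{\mathcal H}^{\rm H}\mathbf J\boldsymbol{\mathcal H}\preceq\mathbf I$, we obtain

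$$
\sum_n\frac{\rho_n}{h_n^2+\epsilon}\le\|\mathbf F\|^2\le P .
$$

Letting $\epsilon\to0$ shows that $\rho_n=0$ whenever $h_n=0$, and that $\sum_{h_n>0}\rho_n/h_n^2\le P$. For $n\le N$, take $p_n=\rho_n/h_n^2$ if $h_n>0$ and $p_n=0$ otherwise. Finally, add any unused power to $p_1$. ∎

## Appendix C: Proof of Lemma 3

We use induction on $N$, the case $N=1$ being trivial. Since $\delta$ lies between the extreme eigenvalues of $\mathbf D$, some unit vector $\mathbf q$ has $\mathbf q^{\rm H}\mathbf D\mathbf q=\delta$. Take a unitary $\mathbf Q_1$ with first column $\mathbf q$. One step of elimination gives

$$
\mathbf Q_1^{\rm H}\mathbf D\mathbf Q_1=
\begin{bmatrix}1&\mathbf 0\\ \mathbf v&\mathbf I\end{bmatrix}
\begin{bmatrix}\delta&\mathbf 0\\ \mathbf 0&\mathbf D'\end{bmatrix}
\begin{bmatrix}1&\mathbf v^{\rm H}\\ \mathbf 0&\mathbf I\end{bmatrix},
$$

where $\mathbf D'$ is positive definite and $\det\mathbf D'=\delta^{N-1}$. Let $\mathbf Q'$ and $\mathbf C'$ be given by the induction hypothesis for $\mathbf D'$. Then

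$$
\mathbf Q=\mathbf Q_1\begin{bmatrix}1&\mathbf 0\\ \mathbf 0&\mathbf Q'\end{bmatrix},\qquad
\mathbf C=\begin{bmatrix}1&\mathbf 0\\ -\mathbf C'\mathbf Q'^{\rm H}\mathbf v&\mathbf C'\end{bmatrix}
$$

satisfy $\mathbf C\mathbf Q^{\rm H}\mathbf D\mathbf Q\mathbf C^{\rm H}={\rm diag}(\delta,\ \mathbf C'\mathbf Q'^{\rm H}\mathbf D'\mathbf Q'\mathbf C'^{\rm H})=\delta\mathbf I$. ∎
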